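\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\noindent{\bf Proof:}\quad}{\nolinebreak\hfill\rule{5pt}{9pt}\medskip}

\newcommand{\p}{\mathrm{P}}
\newcommand{\np}{\mathrm{NP}}
\newcommand{\conp}{\mathrm{coNP}}
\newcommand{\zpp}{\mathrm{ZPP}}
\newcommand{\zppnp}{\mathrm{ZPP}^{\mathrm{NP}}}
\newcommand{\am}{\mathrm{AM}}
\newcommand{\coam}{\mathrm{coAM}}
\newcommand{\ph}{\mathrm{PH}}
\newcommand{\pspace}{\mathrm{PSPACE}}
\newcommand{\stwo}{\mathrm{S}_2^p}
\newcommand{\srel}[1]{\mathrm{S}_2^{#1}}
\newcommand{\T}{\mathcal{T}}

\title{Two Queries Separate $\zppnp$ from $\stwo$\\ in a Relativized World}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
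\maketitle

\begin{abstract}
Is Cai's inclusion $\stwo\subseteq\zppnp$ an equality? We prove that
there is a relativized world in which it is strict. The separating
language lies in $\am\cap\coam$ and needs just two parallel NP queries,
whereas one query is known not to suffice. In the same world the
analogous inclusion is strict at every level of the polynomial
hierarchy, and for no $k\geq1$ does $\zpp^{\Sigma_k^p}$ or
$\Sigma_{k+1}^p\cap\Pi_{k+1}^p$ have Turing-complete sets. In a second
world, $\am=\zppnp=\pspace$ and yet $\stwo$ is smaller. The proofs rest
on the fact that an $\stwo$ machine yields a short certificate for one of
its two answers even when its promise is broken.
\end{abstract}

\section{Introduction}

This paper asks whether two competing provers can do everything that a
zero-error algorithm can do with an NP oracle. The first model gives the
symmetric alternation class $\stwo$ of Canetti~\cite{Can96} and Russell
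and Sundaram~\cite{RS98}. The second gives $\zppnp$. Cai~\cite{Cai07}
proved in 2001 that $\stwo\subseteq\zppnp$. Whether the converse holds
has been open since then, and Fortnow~\cite{For16} lists it among his
favorite open questions. To our knowledge, no oracle separating the two
classes was known. We construct one, and so the converse has no
relativizing proof.

In fact, the separation occurs as early as it can. Cai and
Chakaravarthy~\cite{CC06} showed, by a relativizing argument, that a
zero-error algorithm making \emph{one} NP query and succeeding with
probability $1/2+1/\mathrm{poly}$ can be simulated in $\stwo$. In our
world the simulation fails for \emph{two} parallel queries. It also fails
for one query with success probability $1/2-2^{-n}$, and it fails for
$\am\cap\coam$. Moreover, one oracle does this at all levels of the
polynomial hierarchy at once.

Let us recall why the gap between these classes matters. Several basic
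theorems have been strengthened by replacing $\zppnp$ with $\stwo$. If NP
has polynomial-size circuits, then PH collapses to $\zppnp$~\cite{KW98}
and indeed to $\stwo$ (an observation of Sengupta, see~\cite{Cai07}).
Cai, Chakaravarthy, Hemaspaandra, and Ogihara~\cite{CCHO05} made the same
improvement one level up, under the hypothesis
$\np\subseteq\conp/\mathrm{poly}$. Our result shows that in both cases
the two target classes can differ. One might hope to improve in the same
way the theorem of Boppana, H{\aa}stad, and Zachos~\cite{BHZ87} that
$\conp\subseteq\am$ implies $\ph=\am$, and hence $\ph=\zppnp$. Our second
oracle shows that no relativizing proof can bring this collapse down to
$\stwo$.

We also obtain results on complete sets. Sipser~\cite{Sip82} built a
world in which $\np\cap\conp$ has no many-one complete sets, and many
other promise classes have since been treated (see,
e.g.,~\cite{HJV93,Ver93}). We know of no earlier world of this kind for
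$\zppnp$, or for $\Sigma_k^p\cap\Pi_k^p$ with $k\geq2$. In our first
world all of these classes lack even Turing-complete sets. For
comparison, Korten and Pitassi~\cite{KP24} found a class with complete
sets that lies between MA and $\stwo$. In our world no class with
complete sets lies between $\am\cap\coam$ and $\Sigma_2^p\cap\Pi_2^p$.

Two nearby topics should be kept apart from ours. The first is
Santha's~\cite{San89} oracle for $\am\not\subseteq\Sigma_2^p$. It puts an
AM language outside $\stwo$, but that language is then outside $\zppnp$
as well. What is needed here is a lower bound for $\stwo$ that does not
apply to $\Sigma_2^p\cap\Pi_2^p$. The second is the unrelativized
question, which we do not settle. Under standard hardness assumptions both
classes equal $\p^{\np}$~\cite{KvM02}.

Our separation resembles, and our results on complete sets draw on, the
noncompleteness proof of Hemaspaandra,
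Hemaspaandra, and Hempel~\cite{HHH98}, who develop Sipser's approach.
Their test language is coded into the oracle under a promise, and they
examine the opposing machines on an oracle that \emph{violates} that
promise. If the two opposing NP machines can be made noncomplementary,
they are canceled. Otherwise one of them accepts even on the illegal
oracle. Its accepting path is frozen, and the promise is then repaired in
whichever direction defeats the opponent.

Two things are different for $\stwo$. First, an $\stwo$
machine may have no winning prover on the illegal oracle.
Section~\ref{s:cover} shows that one of two $\Sigma_2^p$ conditions holds
there anyway. Second, a $\Sigma_2^p$ condition depends on exponentially
many oracle bits, so it cannot be frozen. We therefore make the illegal
oracle too full rather than too empty, and show in Section~\ref{s:sep}
that it can be thinned to a legal one while the condition stays true.
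Section~\ref{s:collapse} builds the second world.

\section{Preliminaries}\label{s:prelim}

We assume the standard definitions of the polynomial hierarchy, ZPP, AM,
and PSPACE. Strings are over $\Sigma=\{0,1\}$, $\chi_L$ is the
characteristic function of $L$, and $\langle\cdots\rangle$ is a standard
tupling function whose value is at least as long as each argument. A DPTM
is a deterministic oracle machine with a polynomial clock that does not
depend on the oracle. All relativizations are full, so reductions may
query the oracle too. Space bounds apply to the query tape.

A \emph{$\Sigma_j^p$-condition} is a statement about a string $x$ and an
oracle $A$ of the form
\[
(\exists u_1)(\forall u_2)\cdots(Q u_j)\,
[R^A(x,u_1,\ldots,u_j)\mbox{ accepts}],
\]
where $R$ is a DPTM and the $u_i$ have a fixed polynomial length. For each
$A$, these conditions define exactly the sets in $\Sigma_j^{p,A}$, with
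$\Sigma_0^{p,A}=\p^A$. The usual closure properties of the hierarchy are
proved without reference to $A$, so they hold for conditions.

\begin{definition}[\cite{Can96,RS98}]
Let $k\geq1$. A \emph{level-$k$ referee} is a DPTM $V$ with a polynomial
$q$, where $V$ may query both $A$ and the set defined by a fixed
$\Sigma_{k-1}^p$-condition. For each $x$ and $A$ it gives the $0/1$
matrix $V^A(x,y,z)$, with rows $y\in\Sigma^{q(|x|)}$ and columns
$z\in\Sigma^{q(|x|)}$. A \emph{winning row} is a row of $1$s, and a
\emph{winning column} is a column of $0$s. We say that $V^A$
\emph{decides} $L$ if there is a winning row for each $x\in L$ and a
winning column for each $x\notin L$. The class of languages so decided is
$\srel{\Sigma_{k-1}^{p,A}}$. For $k=1$ this is $\srel{p,A}$.
\end{definition}

Our test languages will belong to the following class.

\begin{definition}\label{d:T}
A language $L$ is in $\T_k^A$ if there are a set $H\in\Sigma_k^{p,A}$ and
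a polynomial $q$ such that, for each $x$ and for $b=\chi_L(x)$,
\begin{enumerate}
\item $\langle x,b,r\rangle\in H$ for all $r\in\Sigma^{q(|x|)}$, and
\item $\langle x,1-b,r\rangle\in H$ for at most a quarter of the
$r\in\Sigma^{q(|x|)}$.
\end{enumerate}
\end{definition}

\begin{definition}
A \emph{$(0,t)$-predicate} is a Boolean function computed by a decision
tree of depth at most $t$. A \emph{$(j+1,t)$-predicate} is an OR of at
most $2^t$ negations of $(j,t)$-predicates.
\end{definition}

The \emph{width} of a CNF or DNF is the largest number of literals in a
clause or term. A $(1,t)$-predicate is thus a DNF of width at most $t$,
and a $(2,t)$-predicate is an OR of at most $2^t$ CNFs of width at most
$t$. For each $\Sigma_j^p$-condition there is a polynomial $t$ such that,
on input $x$, the condition is a $(j,t(|x|))$-predicate of the oracle
bits for strings of length at most $t(|x|)$~\cite{FSS84}. Replacing
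variables by constants or by other variables preserves the property of
being a $(j,t)$-predicate.

\section{Covering Forms of $\stwo$}\label{s:cover}

In this section we show that every referee gives two conditions that
together cover all inputs and all oracles. The combinatorial fact behind
this is not new. It is a simple case of the existence of small strategies
in zero-sum games~\cite{Alt94,LY94}, and a similar halving drives Cai's
algorithm~\cite{Cai07}. What matters for us is that it makes no use of
the referee's promise.

\begin{theorem}\label{t:cover}
For each level-$k$ referee $V$ there are $\Sigma_{k+1}^p$-conditions
$C_0$ and $C_1$ such that, for every oracle $A$ and every string $x$,
\begin{enumerate}
\item at least one of $C_0$ and $C_1$ holds,
\item if $C_0$ holds then there is no winning row, and
\item if $C_1$ holds then there is no winning column.
\end{enumerate}
In particular, if $C_b$ holds at $x$, then $V^A$ decides no language $L$
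with $\chi_L(x)=1-b$.
\end{theorem}

\begin{proof}
Let $m=q(|x|)+1$, and define
\begin{align*}
C_0 &\iff (\exists z_1,\ldots,z_m)(\forall y)\,
  [V^A(x,y,z_i)=0\mbox{ for some }i\leq m],\\
C_1 &\iff (\exists y_1,\ldots,y_m)(\forall z)\,
  [V^A(x,y_i,z)=1\mbox{ for some }i\leq m].
\end{align*}
The bracketed statements are decidable in polynomial time with a
$\Sigma_{k-1}^{p,A}$ oracle, so these are $\Sigma_{k+1}^p$-conditions.
Parts 2 and 3 are immediate.

For part 1, let $Y$ and $Z$ initially be the sets of all rows and all
columns. Repeat the following while both are nonempty. If at least half
of the entries in $Y\times Z$ are $0$, then some column has a $0$ in at
least half of the rows of $Y$. Select it and delete those rows from $Y$.
Otherwise some row has a $1$ in at least half of the columns of $Z$.
Select it and delete those columns from $Z$.

Both sets start with $2^{m-1}$ elements, so at most $m$ columns and at
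most $m$ rows are selected. If $Y$ becomes empty, the selected columns
(with repetitions if needed) witness $C_0$. If $Z$ becomes empty, the
selected rows witness $C_1$.
\end{proof}

We next locate the classes $\T_k^A$. The argument is standard
(compare~\cite{AK02}).

\begin{lemma}\label{l:where}
For every $A$ and $k\geq1$, each language in $\T_k^A$ has a zero-error
polynomial-time algorithm that makes two parallel $\Sigma_k^{p,A}$
queries and succeeds with probability at least $3/4$. It also has one
that makes a single query and succeeds with probability at least
$1/2-2^{-n}$ on inputs of length $n$. Furthermore,
$\T_1^A\subseteq\am^A\cap\coam^A$.
\end{lemma}

\begin{proof}
If $\langle x,c,r\rangle\notin H$, then $\chi_L(x)=1-c$. So choose $r$ at
random, ask about $\langle x,0,r\rangle$ and $\langle x,1,r\rangle$, and
give up only if both are in $H$.

For a single query, choose $c$ and $r_1,\ldots,r_n$ at random and ask
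whether all $\langle x,c,r_i\rangle$ are in $H$. If they are not, output
$1-c$. This happens with probability at least $(1-4^{-n})/2$.

For $k=1$, Arthur sends $r$. Merlin proves
$\langle x,1,r\rangle\in H$ in the protocol for $L$, and proves
$\langle x,0,r\rangle\in H$ in the protocol for its complement.
\end{proof}

\section{Separation and Completeness}\label{s:sep}

In this section we build the first oracle. We need three combinatorial
lemmas. The first takes the place of freezing an accepting path. It is in
the tradition of the $\Sigma_2^p$ lower bounds of Baker and
Selman~\cite{BS79} and Santha~\cite{San89}.

Let $B_i$, $i\in I$, be finitely many pairwise disjoint finite sets of
Boolean variables. A \emph{filling} $f$ picks one variable $f(i)\in B_i$
for each $i$. For $S\subseteq I$, let $f|S$ be the assignment that sets
the variables $f(i)$, $i\in S$, to $1$ and all others to $0$. We identify
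$f$ with the assignment $f|I$.

\begin{lemma}\label{l:thin}
Let $t,K\geq1$, let each $B_i$ have at least $2t$ variables, and let
$\Phi$ be a CNF of width at most $t$ in these variables. For a uniformly
random filling $f$, the probability that $f$ satisfies $\Phi$ while no
$f|S$ with $|S|<K$ does is at most $2^{-K}$.
\end{lemma}

\begin{proof}
Let $f$ be such a filling. Start with $S=\emptyset$ and do the following
$K$ times. Since $|S|<K$, the assignment $f|S$ falsifies a clause. Take
the first one. It is satisfied by $f$, so it contains a positive literal
$f(i)$ with $i\notin S$. Record the position of this literal in the
clause, and add $i$ to $S$.

The record lies in $\{1,\ldots,t\}^K$. The process can be replayed from
the record alone, because at each step $f|S$ sets to $1$ exactly the
variables found so far. So a record determines $K$ distinct indices $i$
and their values $f(i)$. A random filling has these values with
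probability at most $(2t)^{-K}$, and there are at most $t^K$ records.
\end{proof}

The second lemma is needed only for $k\geq2$. It is a form of
H{\aa}stad's switching lemma for blocks of variables~\cite{Has87}, stated
for projections as in~\cite{RST15}. We include a proof, by Razborov's
encoding method (see~\cite{Tha}).

Let a finite set of variables be partitioned into \emph{groups}. A
\emph{random $\varepsilon$-projection} $\rho$ makes each variable
\emph{special} with probability $\varepsilon$ and each group \emph{live}
with probability $\varepsilon$, all independently. The other groups are
\emph{dead}. Nonspecial variables become $1$, special variables of dead
groups become $0$, and all special variables of a live group $g$ become
one new variable $Y_g$.

\begin{lemma}\label{l:switch}
Let $w,s\geq1$ and $0<\varepsilon\leq1/(20w)$, and let $F$ be a DNF of
width at most $w$. With probability at least $1-2^{-s}$, a random
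$\varepsilon$-projection turns $F$ into a $(0,s)$-predicate.
\end{lemma}

\begin{proof}
We may assume that no variable occurs twice in a term. Call a special
variable of a live group $g$ a \emph{star} until $Y_g$ has been queried.
The following tree computes the projected function. Take the first term
that is not falsified by the variables having constant values so far. If
there is none, output $0$. If it has no star, output $1$. Otherwise query
$Y_g$ for each group $g$ with a star in the term, and repeat.

Call $\rho$ \emph{bad} if this tree has a path with at least $s$ queries.
For bad $\rho$, take the first such path and cut it after query number
$s$. Let $T_1,\ldots,T_e$ be the terms that caused these queries, and let
$G_i$ be the set of groups queried for $T_i$. For $g\in G_i$, let $P_g$
be the set of stars of $g$ that occur positively in $T_i$. Obtain $\rho'$
from $\rho$ by making each of the $s$ groups $g$ dead and making the
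variables of each $P_g$ nonspecial. With
$\lambda=\varepsilon/(1-\varepsilon)$ we have
\[
\Pr[\rho]=\Pr[\rho']\prod_g\lambda^{1+|P_g|}.
\]
Note that $\rho'$ keeps all the constants of $\rho$. It also gives each
star of $T_i$ in a group of $G_i$ the value that satisfies its literal.

The \emph{advice} for $\rho$ lists four items for each of the $s$ groups
$g$, in order: the position of one variable of $g$ in the term that caused
its query, the positions of $P_g$ in that term, the answer to $Y_g$, and
whether $g$ is the last group for that term.

We claim that $\rho'$ and the advice determine $\rho$. Suppose that
$G_1,\ldots,G_{i-1}$ have been found and $\rho$ has been restored on them.
Give their special variables the recorded answers, and use $\rho'$ on all
other groups. Every term before $T_i$ is falsified, as it was when the
tree chose $T_i$. The term $T_i$ is not falsified. Indeed, its constants
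at that moment are unchanged, its stars in the groups of $G_i$ satisfy
their literals, and any other stars (possible only if $i=e$) are still
stars. So we can find $T_i$, and the advice then gives $G_i$ and the sets
$P_g$. This proves the claim.

Thus $\rho\mapsto\rho'$ is one-to-one for each fixed advice. Summing over
the advice, the probability of a bad $\rho$ is at most
$(4w\lambda(1+\lambda)^w)^s$. Since $w\lambda\leq1/19$, this is at most
$2^{-s}$.
\end{proof}

We now describe how one bit is coded. An \emph{$(n,k)$-pattern} is an
assignment to variables $X(b,r,u_1,\ldots,u_k)$, where $b\in\{0,1\}$,
$r\in\Sigma^n$, and $u_1,\ldots,u_k\in\Sigma^{4n}$. The variables with a
given $b$ and $r$ form a \emph{block}, and the blocks with a given $b$
form \emph{side $b$}. Block $(b,r)$ is \emph{on} if
\[
(\exists u_1)(\forall u_2)\cdots(Qu_k)\,[X(b,r,u_1,\ldots,u_k)=1].
\]
A pattern \emph{stores $b$} if all blocks of side $b$ are on and at most a
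quarter of the blocks of side $1-b$ are on. It is \emph{legal} if it
stores $0$ or stores $1$. The third lemma says that two conditions which
cover all patterns, including the illegal ones, must err on a legal one.

\begin{lemma}\label{l:key}
Fix $k\geq1$ and a polynomial $t$. The following holds for all
sufficiently large $n$. If $C_0$ and $C_1$ are $(k+1,t(n))$-predicates
and every $(n,k)$-pattern satisfies at least one of them, then for some
$b$ there is a pattern that satisfies $C_b$ and stores $1-b$.
\end{lemma}

\begin{proof}
Let $M=2^{2n}$. Whether a block is on is computed by a read-once formula
with $k$ alternating layers of fan-in $2^{4n}$ and an OR on top. We first
show that, for $j=k,k-1,\ldots,1$, there is a substitution of constants
and new variables under which
\begin{enumerate}
\item[(a)] the blocks become read-once formulas on disjoint sets of
variables, with $j$ alternating layers, an OR on top, fan-in $M$ in the
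bottom layer, and fan-in $2^{4n}$ elsewhere, and
\item[(b)] $C_0$ and $C_1$ become $(j+1,t_j)$-predicates, where $t_j$ is a
polynomial in $n$ depending only on $t$, $k$, and $j$.
\end{enumerate}
For $j=k$, set all but $M$ inputs of each bottom gate to $1$ if the gate
is an AND, and to $0$ if it is an OR.

Suppose (a) and (b) hold for some $j\geq2$. We treat the case in which the
bottom gates are ANDs. The other case follows by exchanging the roles of
$0$ and $1$. Let the inputs of each bottom gate form a group, and apply a
random $2^{-n}$-projection. The predicates $C_0$ and $C_1$ are built from
at most $2\cdot2^{jt_j}$ $(1,t_j)$-predicates. Put $t_{j-1}=jt_j+3$. By
Lemma~\ref{l:switch}, all of these become $(0,t_{j-1})$-predicates with
probability at least $3/4$. This gives (b) for $j-1$.

Split the $2^{4n}$ children of each gate in the next layer into $M$
batches of size $M$. A given group has no special variable with
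probability at most $e^{-2^n}$, and the same bound holds for a given batch
having no live group. There are $2^{O(n)}$ groups and batches, so some
projection gives (b) and avoids all these events. Under it, a dead bottom
gate equals $0$ and a live bottom gate $g$ equals $Y_g$. Keep one variable
$Y_g$ in each batch and set the others to $0$. This gives (a) for $j-1$.

At $j=1$ each block is an OR of $M$ variables, and $C_0$ and $C_1$ are
$(2,t_1)$-predicates. Every assignment to the remaining variables gives a
pattern, and so satisfies $C_0$ or $C_1$. Consider a random filling of all
blocks on \emph{both} sides. For some $b$ it satisfies $C_b$ with
probability at least $1/2$. So one CNF $\Phi$ of $C_b$ is satisfied with
probability at least $2^{-t_1-1}$. By averaging, we can fix the filling of
side $1-b$ so that the same bound holds for a random filling $f$ of
side~$b$.

Apply Lemma~\ref{l:thin} to side $b$ with $K=t_1+2$. Since
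$2^{-K}<2^{-t_1-1}$, some $f|S$ with $|S|\leq t_1+1$ satisfies $\Phi$. In
the resulting pattern all blocks of side $1-b$ are on, and at most
$t_1+1\leq2^n/4$ blocks of side $b$ are on. This pattern stores $1-b$ and
satisfies $C_b$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{t:main}
There is a recursive oracle $A$ such that, for every $k\geq1$,
\begin{enumerate}
\item $\T_k^A\not\subseteq\srel{\Sigma_{k-1}^{p,A}}$, and
\item no set in $\Sigma_{k+1}^{p,A}\cap\Pi_{k+1}^{p,A}$ is
$\leq_T^{p,A}$-hard for $\T_k^A$.
\end{enumerate}
\end{theorem}

\begin{proof}
A \emph{track} is a pair $h=(k,e)$ with $k\geq1$ and $e\geq0$. For
$e\geq1$, the track is associated with the $e$th pair $(E_0,E_1)$ of
$\Sigma_{k+1}^p$-conditions. For each track $h$ and each $n\geq1$, the
membership in $A$ of the strings
$\langle h,0^n,b,r,u_1,\ldots,u_k\rangle$ gives an $(n,k)$-pattern, which
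we call pattern $(h,n)$. Let
\[
D_h=\{0^n\mid n\geq1\mbox{ and pattern $(h,n)$ stores }1\}.
\]
If all patterns of track $h$ are legal, then $D_h\in\T_k^A$. To see this,
put $\langle0^n,b,r\rangle$ in $H$ exactly when block $(b,r)$ of pattern
$(h,n)$ is on. For inputs $x$ not of the form $0^n$, $n\geq1$, put just
the triples $\langle x,0,r\rangle$ in $H$.

We will achieve the following.
\begin{description}
\item[Goal 1] For $h=(k,0)$, all patterns of track $h$ are legal and no
level-$k$ referee decides $D_h$.
\item[Goal 2] For $h=(k,e)$ with $e\geq1$, one of two things happens.
Either some string satisfies neither $E_0$ nor $E_1$, or all patterns of
track $h$ are legal and, if $E_0$ and $E_1$ define complementary sets,
$D_h$ does not $\leq_T^{p,A}$-reduce to the set defined by $E_1$.
\end{description}
Goal 1 gives part 1. Every set in
$\Sigma_{k+1}^{p,A}\cap\Pi_{k+1}^{p,A}$ is defined by the $E_1$ of some
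complementary pair, so Goal 2 gives part 2.

A \emph{task} is a pair $(k,0)$ together with a level-$k$ referee $V$, or
a pair $(k,e)$, $e\geq1$, together with a DPTM $N$ having two oracles. Fix
an effective list of all tasks.

\medskip\noindent\emph{Construction of $A$:}

\noindent\underline{Stage 0:} In every pattern, set all variables of
side $0$ to $1$ and all variables of side $1$ to $0$. So every pattern
stores $0$. Strings that belong to no pattern are never put in $A$. Let
$\ell=0$. Throughout, the strings of length at most $\ell$ are frozen.

\noindent\underline{Stage $s$, $s>0$:} Let $h$ be the track of task $s$.
If $h$ has been canceled, do nothing. Otherwise we choose some $n>\ell$
and replace pattern $(h,n)$, none of whose strings is frozen. All
conditions below are viewed as predicates of this pattern, with the rest
of the oracle held at its current value.

\begin{description}
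\item[Case 1:] The task is a referee $V$. Let $C_0$ and $C_1$ be the
conditions of Theorem~\ref{t:cover} at input $0^n$. Every pattern
satisfies one of them. For large $n$, Lemma~\ref{l:key} gives a pattern
that satisfies some $C_b$ and stores $1-b$. Install it. Then
$\chi_{D_h}(0^n)=1-b$, so by Theorem~\ref{t:cover}, $V$ does not decide
$D_h$.

\item[Case 2:] The task is a DPTM $N$, say with time bound $p$.
\begin{description}
\item[Case 2a:] For some pattern, legal or not, some string $y$ with
$|y|\leq p(n)$ satisfies neither $E_0$ nor $E_1$. Install this pattern and
cancel track $h$.

\item[Case 2b:] There is no such pattern. Let $C_b$ say that there is a
run of $N(0^n)$ with output $b$ in which the queries to the first oracle
are answered by $A$, and each query $y$ to the second oracle receives an
answer $a\in\{0,1\}$ such that $y$ satisfies $E_a$. This is a
$\Sigma_{k+1}^p$-condition. On every pattern each query has at least one
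permitted answer, so $C_0$ or $C_1$ holds. For large $n$,
Lemma~\ref{l:key} gives a pattern that satisfies some $C_b$ and stores
$1-b$. Install it.

If $E_0$ and $E_1$ define complementary sets relative to the final
oracle, then the only permitted answers are the correct ones. In that
event $N$ outputs $b$ on $0^n$, although $\chi_{D_h}(0^n)=1-b$.
\end{description}
\end{description}
Finally, increase $\ell$ beyond the lengths of all strings in pattern
$(h,n)$ and of all strings on which the conditions just used depend.

\medskip
The construction is now complete. The freezing preserves what each stage
achieves. An illegal pattern is installed only in Case 2a, which meets the
first alternative of Goal 2 for that track. On every other track all
patterns stay legal and all tasks are carried out. So both goals are met.
At each stage we may try $n=\ell+1,\ell+2,\ldots$ until a finite search
finds a suitable pattern. Hence $A$ is recursive.
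\end{proof}

Cai's inclusion relativizes, so
$\srel{\Sigma_{k-1}^{p,A}}\subseteq\zpp^{\Sigma_k^{p,A}}$. We also use the
standard relativizing inclusions
$\zpp^{\Sigma_k^p}\subseteq\Sigma_{k+1}^p\cap\Pi_{k+1}^p$ and
$\am\subseteq\Pi_2^p$. Theorem~\ref{t:main} and Lemma~\ref{l:where} now
give two corollaries.

\begin{corollary}
Relative to the oracle of Theorem~\ref{t:main},
$\stwo\subsetneq\zppnp$ and $\am\cap\coam\not\subseteq\stwo$. More
generally, for each $k\geq1$,
$\srel{\Sigma_{k-1}^p}\subsetneq\zpp^{\Sigma_k^p}$, and the difference
contains a language that has a zero-error algorithm making two parallel
queries.
\end{corollary}

\begin{corollary}
Relative to the same oracle, for no $k\geq1$ does $\zpp^{\Sigma_k^p}$ or
$\Sigma_{k+1}^p\cap\Pi_{k+1}^p$ have Turing-complete sets. Neither does
any class between $\am\cap\coam$ and $\Sigma_2^p\cap\Pi_2^p$.
\end{corollary}

\section{Collapse}\label{s:collapse}

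The polynomial hierarchy is infinite in the world just built, since
otherwise some $\Sigma_{k+1}^p\cap\Pi_{k+1}^p$ would have complete sets.
In this section we show that the separation also survives a collapse of
PSPACE to AM. The new difficulty is that the bits to be coded depend on
how shorter codes were thinned. We handle this by thinning in a constant
number of rounds.

\begin{theorem}\label{t:collapse}
There is an oracle $B$ such that
$\srel{p,B}\neq\am^B=\coam^B=\zpp^{\np^B}=\pspace^B$.
\end{theorem}

\begin{proof}
Let $U^B$ be the standard $\leq_m^p$-complete set for $\pspace^B$, in
which the space bound is written in unary. Whether $x\in U^B$ depends only
on the strings of length at most $|x|$.

There is a \emph{coding slot} $\sigma=1x$ of \emph{size} $(|x|+2)^2$ for
each string $x$, and a \emph{test slot} $\sigma=0^n$ of size $n$ for each
$n\geq2$. A slot $\sigma$ of size $m$ consists of the strings
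$\langle\sigma,b,r,a\rangle$ with $b\in\{0,1\}$ and $r,a\in\Sigma^m$.
Their lengths are at least $m$ and at most polynomial in $m$. Blocks and
sides are given by $(b,r)$ and $b$ as before, and a block is on if it
meets $B$. Storing a bit is defined as before. Strings in no slot stay out
of $B$.

Every test slot will store some bit, and coding slot $1x$ will store
$\chi_{U^B}(x)$. The latter bit depends only on slots of size at most
$|x|$, so these requirements can be met in order of size. They put $U^B$
in $\T_1^B$, which is closed downwards under $\leq_m^p$. By
Lemma~\ref{l:where}, this gives the three equalities. It remains to ensure
that no level-$1$ referee decides the $\pspace^B$ language
\[
D=\{0^n\mid n\geq2\mbox{ and test slot $0^n$ stores }1\}.
\]

\medskip\noindent\underline{Stage for referee $V$:} So far, the slots up
to some size are final and the others are untouched. Let $C_0$ and $C_1$
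be the conditions of Theorem~\ref{t:cover} at input $0^n$. Take a
polynomial $t=t(n)\geq n$ such that they are $(2,t)$-predicates of the
strings of length at most $t$. Let the polynomial $t'=t'(n)$ bound the
lengths of the strings in slots of size at most $t$. Let $J$ be a constant
such that $t<n^{2^J}$ for all large $n$. Define the polynomials
\[
d_0=t+1,\qquad d_{j+1}=(d_j+1)(t'+2)\quad(0\leq j<J).
\]
Choose $n$ larger than the sizes of all final slots, and so large that
$t<n^{2^J}$, $2t\leq2^n$, and $d_J\leq2^n/4$. Complete the remaining slots
of size less than $n$ in order of size, with test slots storing $0$.

For $0\leq j<J$, let \emph{layer $j$} consist of the slots whose size $m$
satisfies $m\leq t$ and $n^{2^j}\leq m<n^{2^{j+1}}$. Take a random filling
of all blocks, on both sides, of all slots in these layers. For some $b$,
it satisfies $C_b$ with probability at least $1/2$. So some CNF $\Phi$ of
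$C_b$ holds with probability at least $2^{-d_0}$. Test slot $0^n$ is to
store $1-b$, and the other test slots in the layers are to store $0$.

We fix the layers in order, maintaining the following invariant. Before
round $j$, all earlier layers are final and store the required bits, and
$\Phi$ holds with probability at least $2^{-d_j}$ for a random filling of
the remaining layers.

If coding slot $1x$ lies in layer $j$, then $|x|<n^{2^j}$. So
$\chi_{U^B}(x)$ is already determined, and we know the bit $c$ that each
slot of layer $j$ must store. Call side $1-c$ of that slot its \emph{wrong
side}. Let $f$ be a random filling of the wrong sides in layer $j$, and
let $g$ be a random filling of all other blocks that are not yet final.

Apply Lemma~\ref{l:thin} to $f$, with $K=d_j+1$, separately for each $g$.
It follows that, with probability at least
$2^{-d_j}-2^{-d_j-1}=2^{-d_j-1}$ over $g$, some assignment to the wrong
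sides having at most $d_j$ ones satisfies $\Phi$ together with $g$. There
are at most $2^{(t'+1)d_j}$ such assignments. So one of them works with
probability at least $2^{-d_{j+1}}$ over $g$. Fix it. By averaging, fix
the part of $g$ in layer $j$ without lowering this probability. In each
slot of layer $j$, the wrong side now has at most $d_j\leq2^n/4$ blocks
on, and the other side has all blocks on. The invariant is restored.

After the last round, all slots of size at most $t$ are final and $\Phi$
is true. So $C_b$ holds at $0^n$, while $\chi_D(0^n)=1-b$. By
Theorem~\ref{t:cover}, $V$ does not decide $D$. Later stages change no
string of length at most $t$, and so running one stage for each referee
gives the required oracle.
\end{proof}

\begin{corollary}
There is a relativized world in which $\conp\subseteq\am$ but the
polynomial hierarchy does not collapse to $\stwo$.
\end{corollary}

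To sum up, a zero-error algorithm with one NP query and success
probability noticeably above $1/2$ can be simulated in $\stwo$ in every
world, and one with two queries cannot. Our test languages lie outside
$\stwo$, so Theorem~\ref{t:main} does not say whether $\stwo$ itself can
lack complete sets. We leave that open. We also do not know whether
$\am\cap\coam$ can be replaced in our separation by its subclass SZK.

\end{document}
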